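\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Nuclearity of Beurling-Bj\"{o}rck spaces]{A short proof of the nuclearity criterion for Beurling-Bj\"{o}rck spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debrouwere, Neyt, and Vindas that determines when the spaces $\mathcal{S}^{(\omega)}_{(\eta)}(\R^d)$ and $\mathcal{S}^{\{\omega\}}_{\{\eta\}}(\R^d)$ are nuclear. It needs neither time-frequency analysis nor K\"othe sequence spaces.
\end{abstract}
\maketitle

\section{Introduction}

Following work of Boiti, Jornet, Oliaro, and Schindl \cite{BJOS}, Debrouwere, Neyt, and Vindas \cite{DNV} found the growth conditions on the weights that govern the nuclearity of the Beurling-Bj\"orck spaces \cite{Bjorck}. They prove sufficiency by embedding these spaces, via the short-time Fourier transform (STFT), into nuclear spaces of smooth functions on $\R^{2d}$. For necessity, they construct interpolating functions and use a result of Petzsche \cite{Petzsche} to transfer nuclearity to a K\"othe sequence space, with an additional duality argument in the Roumieu case. K\"othe spaces are also a main tool in their sequel \cite{DNV2} on Gelfand-Shilov spaces. Later, Neyt and Vindas \cite[Theorem 3.2]{NV} extended the criterion to weight function systems. Their proof of sufficiency uses the STFT to replace supremum norms by integral norms, and then applies Grothendieck's criterion on summable sequences.

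The purpose of this note is to prove the theorem of \cite{DNV}, in full, by two direct arguments. Each of them covers the Beurling and the Roumieu case at once.

We first fix the notation, which is that of \cite{DNV}. By a weight function we mean a measurable, locally bounded function $\omega:\R^d\to[0,\infty)$. It is radially increasing if $|x|\leq|y|$ implies $\omega(x)\leq\omega(y)$. The relevant conditions are:
\begin{itemize}
\item[$(\alpha)$] $\omega(x+y)\leq L(\omega(x)+\omega(y))+\log C$ on $\R^d\times\R^d$, for some $L,C>0$.
\item[$(\gamma)$] $A\log(1+|x|)\leq\omega(x)+\log B$ on $\R^d$, for some $A,B>0$.
\item[$\{\gamma\}$] $\omega(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{itemize}
Put $\widehat{\varphi}(\xi)=\int\varphi(t)e^{-2\pi i\xi\cdot t}dt$. For weight functions $\omega,\eta$ and $\lambda>0$, let $X_\lambda=\mathcal{S}^\lambda_{\eta,\omega}(\R^d)$ be the Banach space of those $\varphi\in\mathcal{S}'(\R^d)$ for which
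\[
\|\varphi\|_\lambda=\|\varphi e^{\lambda\eta}\|_{L^\infty}+\|\widehat{\varphi}e^{\lambda\omega}\|_{L^\infty}<\infty .
\]
The Beurling-Bj\"orck spaces of Beurling and of Roumieu type are, respectively,
\[
\mathcal{S}^{(\omega)}_{(\eta)}(\R^d)=\varprojlim_{\lambda\to\infty}X_\lambda
\qquad\text{and}\qquad
\mathcal{S}^{\{\omega\}}_{\{\eta\}}(\R^d)=\varinjlim_{\lambda\to0^+}X_\lambda .
\]
Square brackets stand for either round or curly ones, the same choice being made throughout a statement. Where the two cases differ, the Roumieu version is given in parentheses.

\begin{theorem}[{\cite[Theorem 1.1]{DNV}}]\label{main}
Assume that the weight functions $\omega$ and $\eta$ satisfy $(\alpha)$.
\begin{itemize}
\item[$(a)$] If both satisfy $[\gamma]$, then $\mathcal{S}^{[\omega]}_{[\eta]}(\R^d)$ is nuclear.
\item[$(b)$] If both are radially increasing and $\mathcal{S}^{[\omega]}_{[\eta]}(\R^d)$ is nuclear and different from $\{0\}$, then both satisfy $[\gamma]$.
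\end{itemize}
\end{theorem}

For $(a)$, we pass to integral norms and sum under the integral sign. This plan is the one of \cite[Section 3]{NV}, and it goes back to Pietsch's treatment of the classical function spaces \cite{Pietsch}. The simplification is that a single average over a small ball replaces the STFT, its adjoint, and the choice of windows. This step uses $[\gamma]$ itself, so we do not reprove the more general theorem of \cite{NV}.

For $(b)$, we test on the translates of one function, as is also done in \cite{DNV}, but we do not assemble them into a sequence space. Instead, we take a nuclear representation of a convolution operator with values in $L^2$, apply it to the translate by $x$, and evaluate the result at $x$. This produces a square integrable majorant of $e^{-\lambda\eta}$. We have not found this argument in the literature. Apart from basic Fourier analysis, we rely only on two classical facts about abstract nuclear spaces, stated in Section \ref{sec-proof}.

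\section{The condition $[\gamma]$ and an integral estimate}

From now on, $\omega$ and $\eta$ are weight functions satisfying $(\alpha)$ with common constants $L,C\geq1$. The symbol $\lesssim$ denotes an inequality up to a constant factor, which may depend on $d$, the weights, and $\lambda$, but not on the variable points or functions.

If $\omega$ and $\eta$ satisfy $[\gamma]$, then
\begin{equation}\label{growth}
(1+|x|)^{d+1}\lesssim e^{\lambda\eta(x)}\qquad\text{and}\qquad(1+|\xi|)^{d+1}\lesssim e^{\lambda\omega(\xi)}
\end{equation}
for all large $\lambda$ (for all $\lambda>0$). Note that \eqref{growth} makes $e^{-\lambda\eta}$ and $e^{-\lambda\omega}$ integrable. The following estimate is a weighted form of the usual averaging argument for inequalities of Landau-Kolmogorov type.

\begin{lemma}\label{estimate}
Let $\lambda>0$ satisfy \eqref{growth} and put $\mu=(d+1)L\lambda$. Then, for $\varphi\in X_{\mu+\lambda}$,
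\[
\|\varphi\|_\lambda\lesssim I(\varphi):=\int_{\R^d}|\varphi(y)|e^{\mu\eta(y)}dy+\int_{\R^d}|\widehat{\varphi}(\xi)|e^{\mu\omega(\xi)}d\xi .
\]
\end{lemma}

\begin{proof}
By \eqref{growth}, $I(\varphi)$ is finite and $1+|\xi|\lesssim e^{\mu\omega(\xi)}$. Fourier inversion therefore shows that $\varphi$ is a continuous function with
\[
|\varphi(x)-\varphi(y)|\leq2\pi|x-y|\int_{\R^d}|\xi||\widehat{\varphi}(\xi)|d\xi\lesssim|x-y|\,I(\varphi).
\]
Fix $x$ and let $r=e^{-\lambda\eta(x)}\leq1$. Averaging over $y$ in the ball $B(x,r)$ and dividing by $r$, we get
\[
|\varphi(x)|e^{\lambda\eta(x)}\lesssim r^{-d-1}\int_{B(x,r)}|\varphi(y)|dy+I(\varphi).
\]
For $y$ in this ball, $(\alpha)$ gives $\eta(x)\leq L\eta(y)+L\sup_{|z|\leq1}\eta(z)+\log C$, that is, $r^{-d-1}\lesssim e^{\mu\eta(y)}$. Hence $|\varphi(x)|e^{\lambda\eta(x)}\lesssim I(\varphi)$. The bound for $|\widehat{\varphi}|e^{\lambda\omega}$ follows on exchanging the roles of $(\varphi,\eta)$ and $(\widehat{\varphi},\omega)$.
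\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Recall that a linear map $T:X\to Y$ between Banach spaces is absolutely summing if there is $c>0$ such that
\[
\sum_k\|Tx_k\|_Y\leq c\sup_{\|u\|_{X'}\leq1}\sum_k|u(x_k)|
\]
for all finite families $(x_k)$ in $X$. We shall use the following two facts.
\begin{itemize}
\item[(N1)] The projective limit of a sequence of Banach spaces with absolutely summing linking maps is nuclear \cite[Section 4.1]{Pietsch}. So is the inductive limit of an increasing sequence of Banach spaces with absolutely summing inclusions. Indeed, a product of two absolutely summing maps is nuclear \cite[Theorem 3.3.5]{Pietsch}, and an inductive limit of a sequence of Banach spaces with nuclear inclusions is nuclear \cite[Theorem 1]{Wloka}.
\item[(N2)] Every continuous linear map $S$ from a nuclear space $E$ into a Banach space $Y$ is nuclear \cite[Theorem 50.1]{Treves}. In other words,
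\[
Sf=\sum_{n=1}^\infty u_n(f)\,g_n,\qquad f\in E,
\]
where $\sum_n\|g_n\|_Y<\infty$ and the linear forms $u_n$ satisfy $|u_n|\leq p$ for a single continuous seminorm $p$ on $E$.
\end{itemize}
The theorem will follow from the next two propositions.

\begin{proposition}\label{summing}
Let $\lambda>0$ satisfy \eqref{growth} and put $K=(d+1)L+1$. Then the inclusion $X_{K\lambda}\to X_\lambda$ is absolutely summing.
\end{proposition}

\begin{proof}
Given finitely many $\varphi_k\in X_{K\lambda}$, let
\[
M=\max_{\varepsilon_k=\pm1}\Big\|\sum_k\varepsilon_k\varphi_k\Big\|_{K\lambda}\leq\sup_{\|u\|_{X_{K\lambda}'}\leq1}\sum_k|u(\varphi_k)| .
\]
Separating real and imaginary parts shows that $\sum_k|z_k|\leq2\max_{\varepsilon_k=\pm1}|\sum_k\varepsilon_kz_k|$ for complex numbers $z_k$. Thus $\sum_k|\varphi_k|\leq2Me^{-K\lambda\eta}$ and $\sum_k|\widehat{\varphi}_k|\leq2Me^{-K\lambda\omega}$ almost everywhere. Since $K\lambda=\mu+\lambda$, Lemma \ref{estimate} yields
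\[
\sum_k\|\varphi_k\|_\lambda\lesssim\sum_kI(\varphi_k)\leq2M\big(\|e^{-\lambda\eta}\|_{L^1}+\|e^{-\lambda\omega}\|_{L^1}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{integrable}
If $E=\mathcal{S}^{[\omega]}_{[\eta]}(\R^d)$ is nuclear and $E\neq\{0\}$, then $e^{-\lambda\eta}\in L^2(\R^d)$ for some $\lambda>0$ (for all small $\lambda>0$).
\end{proposition}

\begin{proof}
Fix a non-zero $\varphi\in E$ and choose $\chi\in\mathcal{D}(\R^d)$ with $(\varphi\ast\chi)(0)=1$. Write $\varphi_x=\varphi(\,\cdot-x)$. We have $|\widehat{\varphi_x}|=|\widehat{\varphi}|$ and $\eta(t)\leq L\eta(t-x)+L\eta(x)+\log C$, whence
\begin{equation}\label{translate}
\|\varphi_x\|_{\lambda/L}\leq C^{\lambda/L}e^{\lambda\eta(x)}\|\varphi\|_\lambda\qquad\text{whenever }\varphi\in X_\lambda .
\end{equation}
In particular, $\varphi_x\in E$.

Let $Y$ be the Banach space of bounded continuous square integrable functions on $\R^d$, with norm $\|\cdot\|_{L^\infty}+\|\cdot\|_{L^2}$. By Plancherel's theorem,
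\[
\|f\ast\chi\|_Y\leq\|f\|_{L^\infty}\|\chi\|_{L^1}+\|\widehat{f}\|_{L^\infty}\|\chi\|_{L^2}.
\]
So $Sf=f\ast\chi$ maps every $X_\lambda$, and hence $E$, continuously into $Y$. Take $u_n$, $g_n$, and $p$ as in (N2), and set $g=\sum_n|g_n|\in Y$. Evaluating $S\varphi_x$ at the point $x$, we obtain
\begin{equation}\label{diagonal}
1=(\varphi_x\ast\chi)(x)=\sum_{n=1}^\infty u_n(\varphi_x)\,g_n(x)\leq p(\varphi_x)\,g(x),\qquad x\in\R^d .
\end{equation}

In the Beurling case, $p\lesssim\|\cdot\|_{\lambda/L}$ on $E$ for some $\lambda$, and $\varphi\in X_\lambda$ for every $\lambda$. In the Roumieu case, $p\lesssim\|\cdot\|_{\lambda/L}$ on $X_{\lambda/L}$ for every $\lambda$, and $\varphi\in X_\lambda$ for all small $\lambda$. By \eqref{translate}, it follows that $p(\varphi_x)\lesssim e^{\lambda\eta(x)}$ for some $\lambda$ (for all small $\lambda$). Then \eqref{diagonal} gives $e^{-\lambda\eta}\lesssim g\in L^2(\R^d)$.
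\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ Under $[\gamma]$, the bounds \eqref{growth} hold for all large $\lambda$ (for all $\lambda>0$). Our space is the projective limit of the spaces $X_{K^n}$ (the inductive limit of the spaces $X_{K^{-n}}$), where $n$ runs over the large integers. The linking maps are absolutely summing by Proposition \ref{summing}, so (N1) applies.

$(b)$ Let $\lambda$ be as in Proposition \ref{integrable}. We use monotonicity as in \cite[Lemma 2.2]{NV}: since $\eta$ is radially increasing,
\[
|x|^de^{-2\lambda\eta(x)}\lesssim\int_{|y|\leq|x|}e^{-2\lambda\eta(y)}dy\leq\|e^{-\lambda\eta}\|_{L^2}^2 .
\]
As $\eta\geq0$, we conclude that $(1+|x|)^d\lesssim e^{2\lambda\eta(x)}$. For one $\lambda$, this is $(\gamma)$ with $A=d/(2\lambda)$. For all small $\lambda$, it gives $\{\gamma\}$. Finally, radially increasing weights are even, so the Fourier transform maps $\mathcal{S}^\lambda_{\eta,\omega}(\R^d)$ isometrically onto $\mathcal{S}^\lambda_{\omega,\eta}(\R^d)$ for each $\lambda$. Thus $\mathcal{S}^{[\eta]}_{[\omega]}(\R^d)$ is nuclear and non-trivial too, and the same reasoning shows that $\omega$ satisfies $[\gamma]$.
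\end{proof}

\end{document}
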